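\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\kiss}{Kiss}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Liou}{Liou}

\title{Kissing numbers of hyperbolic manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fortier Bourque and Petri bounded the number of shortest closed geodesics in a closed hyperbolic manifold by a function of its volume and systole. We show that their inequality holds for all hyperbolic manifolds of finite volume, answering a question of D\'oria, Freire and Murillo. When the systole is large, we obtain it with an explicit constant coming from a Euclidean packing problem; for closed surfaces this beats the linear programming bound. Along the way, we prove that the systole of a cusped hyperbolic $n$-manifold is at most $\frac{2}{n-1}\log(\vol)+O(1)$. The proofs are geometric and use no trace formula.
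\end{abstract}

\maketitle

\section{Introduction}

The \emph{systole} $\sys(M)$ of a complete hyperbolic manifold $M$ of finite volume is the least length of a closed geodesic in $M$. The oriented closed geodesics of that length are also called systoles, and the \emph{kissing number} $\kiss(M)$ counts them. The name comes from flat tori, for which the same count gives the number of balls touching a given one in a lattice packing. This paper is about upper bounds on $\kiss(M)$.

\subsection*{Hyperbolic surfaces}
Schmutz Schaller \cite{Schmutz} found closed surfaces of arbitrarily large genus $g$ with more than $g^{4/3-\eps}$ systoles. In the other direction, Parlier \cite{Par} proved that closed orientable surfaces satisfy
\begin{equation}\label{eq:parlier}
\kiss(M)\leq U\,\frac{e^{\sys(M)/2}}{\sys(M)}\,g
\end{equation}
with $U=200$, and Fanoni and Parlier \cite{FanPar} treated surfaces with cusps. Fortier Bourque and Petri lowered the constant in \eqref{eq:parlier} to $U\approx 63.71$ in \cite{FBP}. They later showed by linear programming \cite{LP} that every closed orientable hyperbolic surface of sufficiently large genus $g$ satisfies
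\begin{equation}\label{eq:LP}
\sys(M)<2\log g+2.409\qquad\text{and}\qquad \kiss(M)<\frac{30.608\,g^2}{\log g+1.2045}.
\end{equation}

\subsection*{Hyperbolic manifolds}
The main theorem of \cite{FBP} is inequality \eqref{eq:main} below for \emph{closed} hyperbolic $n$-manifolds, with no numerical value for the constant when $n\geq3$. Cusped $3$-manifolds with many systoles were constructed in \cite{DM}, but the problem of extending the upper bound to cusped manifolds of dimension $n\geq 3$ has remained open; see \cite[Section 1]{DFM} and \cite[Section 2.3]{Murillo}.

Our main result removes the compactness hypothesis and sharpens the constant. Let $\delta_d$ be the optimal center density of sphere packings in $\RR^d$, that is, the supremum of the number of centers per unit volume over all packings by unit balls. Set
\[
\kappa_2:=\frac{\pi}{\sqrt5}\qquad\text{and}\qquad \kappa_n:=\vol(\Sphere^{n-1})\,\delta_{2n-2}\quad\text{for }n\geq3.
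\]
For instance, $\kappa_3<1.65$ because $\delta_4\leq0.13126$ \cite{CohnElkies}, and $\kappa_5=\pi^2/6$ because $\delta_8=1/16$ \cite{Viazovska}.

\begin{thm}\label{thm:main}
For each $n\geq2$ there is a constant $A_n$ such that all complete hyperbolic $n$-manifolds $M$ of finite volume, compact or not, satisfy
\begin{equation}\label{eq:main}
\kiss(M)\leq A_n\vol(M)\,\frac{e^{(n-1)\sys(M)/2}}{\sys(M)}.
\end{equation}
Moreover, for each $\eps>0$ there is an $s_{n,\eps}$ such that $A_n$ can be replaced by $\kappa_n+\eps$ whenever $\sys(M)\geq s_{n,\eps}$.
\end{thm}

To eliminate the systole from \eqref{eq:main}, one has to bound it in terms of the volume. In a closed manifold, balls of radius $\sys(M)/2$ are embedded, but this fails in the presence of cusps. The bounds known for cusped manifolds grow like $2\log\vol(M)$ in general, by Gendulphe \cite{Gendulphe}, and like $\frac43\log\vol(M)$ in dimension $3$, by Lakeland and Leininger \cite{LL}; see \cite[Section 2.2]{Murillo}. We improve the leading coefficient in every dimension $n\geq3$.

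\begin{thm}\label{thm:sys}
For each $n\geq2$ there is a constant $c_n>0$ such that all complete hyperbolic $n$-manifolds $M$ of finite volume satisfy
\[
\sys(M)\leq\frac{2}{n-1}\log\vol(M)+c_n.
\]
\end{thm}

The two theorems together give a subquadratic bound.

\begin{cor}\label{cor:volume}
For each $n\geq2$ there is a constant $A_n'$ such that all complete hyperbolic $n$-manifolds $M$ of finite volume satisfy
\[
\kiss(M)\leq A_n'\,\frac{\vol(M)^2}{\log(1+\vol(M))}.
\]
\end{cor}

For closed manifolds, we do not improve the order of growth in \eqref{eq:main}: the gain is in the constant for large systole. In dimension $2$, the constant $U$ in \eqref{eq:parlier} drops asymptotically to $4\pi^2/\sqrt5=17.6552\ldots$, which is enough to go below \eqref{eq:LP}.

\begin{cor}\label{cor:surfaces}
Let $M$ be a closed orientable hyperbolic surface of genus $g$. Then
\[
\kiss(M)\leq 17.656\,\frac{e^{\sys(M)/2}}{\sys(M)}\,(g-1)
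\qquad\text{and}\qquad
\kiss(M)<\frac{29.45\,g^2}{\log g+1.2045},
\]
the first inequality holding if $\sys(M)$ exceeds an absolute constant, and the second if $g$ does.
\end{cor}

\begin{rem}
The recent preprint \cite{BM} announces that $\sys(M)\leq\frac43\log\vol(M)$ for closed surfaces of large genus, and inserts this into \eqref{eq:parlier} to get $\kiss(M)=O(g^{5/3}/\log g)$. This would supersede the second inequality of Corollary \ref{cor:surfaces}, but neither the first one nor Theorem \ref{thm:main}. We do not use it. Its proof rests on the eigenvalue estimate $\lambda_k\leq\frac14+Ck/\vol(M)$, which we are unable to reconcile with the limit multiplicity theorem \cite{DW}: along a tower of regular covers with systole tending to infinity, the number of eigenvalues below $\frac14+t$ per unit area tends to a limit of order $t^{3/2}$ for small $t$.
\end{rem}

\subsection*{Comments on the proof}
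The arguments in \cite{FBP} and \cite{LP} are based on the Selberg trace formula. We return instead to Parlier's idea \cite{Par} that two systoles which stay close for too long create a shorter loop. We prove a version of it in all dimensions, as a lower bound on a cross-ratio. In suitable coordinates $(a,b)\in\RR^{n-1}\times\RR^{n-1}$ on the space of geodesics, it says that nearby lifts of systoles satisfy
\[
|a-a'|\,|b-b'|\geq(1-o(1))\,e^{-\sys(M)/2}.
\]
This is a Euclidean packing condition, and averaging over the frame bundle yields $\kappa_n$.

With cusps, the shorter loop may be parabolic, and the separation fails. Like Fanoni and Parlier \cite{FanPar}, we count the systoles affected by this separately. We show that they must enter certain small cusp neighborhoods, and that the number of systoles which do so is exponentially smaller than the right-hand side of \eqref{eq:main}. The difficulty for $n\geq3$ is that the cusp cross-sections can have arbitrarily degenerate shapes. We get around it by using only the shortest translation in each cusp.

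\subsection*{Variable curvature}
For a closed Riemannian manifold that is not simply connected, let $\sys(M)$ be the least length of a non-contractible loop, and $\kiss(M)$ the number of non-trivial free homotopy classes containing a loop of that length. A cruder packing argument shows that \eqref{eq:main} does not really depend on constant curvature either.

\begin{thm}\label{thm:riem}
For each $n\geq2$ and $v>0$ there is a constant $B_{n,v}$ with the following property. If $M$ is a closed, non-simply connected Riemannian $n$-manifold with sectional curvature at least $-1$, in which all balls of radius $1$ have volume at least $v$, then
\[
\kiss(M)\leq B_{n,v}\vol(M)\,\frac{\min\left\{e^{(n-1)\sys(M)/2},\,\vol(M)\right\}}{\sys(M)}.
\]
\end{thm}

\section{Short geodesics}\label{sec:short}

Until Section \ref{sec:riem}, $M=\Gamma\backslash\HH^n$ has finite volume and $\Gamma<\Isom(\HH^n)$ is discrete and torsion-free. We do not assume that $M$ is orientable. We write
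\[
m:=n-1\qquad\text{and}\qquad L:=\sys(M),
\]
and $X\lesssim Y$ means that $X\leq CY$ for a constant $C$ depending only on $n$. We use the following standard facts; see \cite[Chapter D]{BP} and \cite[Chapters 5, 7 and 12]{Ratcliffe}.

\begin{itemize}
\item Each non-trivial element of $\Gamma$ is parabolic or loxodromic. If $\gamma\in\Gamma$ is a primitive loxodromic element, then the stabilizer in $\Gamma$ of either of its fixed points is $\langle\gamma\rangle$.
\item (Margulis) There is a $\mu=\mu_n\in(0,1]$ such that two non-trivial elements of $\Gamma$ which move a common point by less than $\mu$ have the same fixed points at infinity. Also, $\vol(M)\gtrsim1$.
\item (Bieberbach) The stabilizer $\Gamma_p$ of a parabolic fixed point $p$ acts on the horospheres centered at $p$ by Euclidean isometries. Its translations form a lattice $\Lambda_p$ of rank $m$, whose index in $\Gamma_p$ is at most a constant $I=I_n$.
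\end{itemize}

The next proposition is a routine consequence of the thick-thin decomposition. It takes care of manifolds with bounded systole.

\begin{prop}\label{prop:short}
For each $T>0$, the number of primitive oriented closed geodesics of length at most $T$ in $M$ is at most $C(n,T)\vol(M)$.
\end{prop}

\begin{proof}
Let $\eps=\mu/2$, and call $z\in\HH^n$ \emph{thick} if every non-trivial element of $\Gamma$ moves it by at least $\eps$. Let $\gamma\in\Gamma$ be a primitive loxodromic element of translation length $\ell\leq T$. We claim that $d(z,\gamma^kz)\leq\max\{T,\eps\}$ for some thick point $z$ and some $k\geq1$.

Suppose that $\ell<\eps$. The continuous function $f(z)=\min_{k\geq1}d(z,\gamma^kz)$ equals $\ell$ on the axis of $\gamma$, and $\sinh(f(z)/2)\geq\cosh(t)\sinh(\ell/2)$ at distance $t$ from the axis. So $f(z)=\eps$ for some $z$. By the Margulis lemma, an element moving $z$ by less than $\eps$ is a power of $\gamma$, hence trivial. Thus $z$ is thick.

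Suppose that $\ell\geq\eps$. It suffices to find a thick point on the axis. If there is none, each point $z$ of the axis is moved by less than $\eps$ by some $g_z\neq1$. By the Margulis lemma, the fixed set of $g_z$ at infinity depends only on $z$ and is locally constant, hence constant. This finite set is then $\gamma$-invariant, so it consists of fixed points of $\gamma$. Therefore $g_z$ is a power of $\gamma$, contradicting $\ell\geq\eps$. This proves the claim.

A maximal $\eps$-separated subset of the image of the thick points in $M$ has $\lesssim\vol(M)$ elements. Choose one lift of each. By the claim, some conjugate of a positive power of $\gamma$ moves one of these lifts by at most $T+3\eps$, and this element determines the closed geodesic of $\gamma$. Since the orbit of a thick point is $\eps$-separated, the number of such elements for each lift is bounded in terms of $n$ and $T$.
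\end{proof}

We will also need to count widely separated points in a ball.

\begin{lem}\label{lem:ball}
Let $1\leq r\leq R$. A subset of a closed ball of radius $R$ in $\HH^n$ whose points are at mutual distance at least $2r$ has $\lesssim e^{m(R-r)}$ elements.
\end{lem}

\begin{proof}
Move each point towards the center by a distance $r-1$, stopping if it gets there. The new points are at mutual distance at least $2$, so the open unit balls around them are disjoint. They lie in a ball of radius $R-r+2$, whose volume is $\lesssim e^{m(R-r)}$.
\end{proof}

\section{Cusps}\label{sec:cusps}

In this section, we prove Theorem \ref{thm:sys} and show that few systoles go far into the cusps.

We use the upper half-space model, with points $(x,h)\in\RR^m\times(0,\infty)$, in which
\begin{equation}\label{eq:dist}
\cosh d\big((x,h),(x',h')\big)=1+\frac{|x-x'|^2+(h-h')^2}{2hh'}.
\end{equation}
An isometry $g$ with $g\infty\neq\infty$ is the inversion in a sphere of some radius $r$ centered at $P=g^{-1}\infty$, followed by a Euclidean isometry taking $P$ to $Q=g\infty$. We call $(P,Q,r)$ the \emph{data} of $g$. Writing $|Dg|$ for the conformal factor of $g$ on $\RR^m$, we have
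\begin{equation}\label{eq:data}
|Dg(x)|=\frac{r^2}{|x-P|^2}\qquad\text{and}\qquad|gx-Q|=\frac{r^2}{|x-P|},
\end{equation}
and $g$ maps the horoball $\{h>t\}$ to a Euclidean ball of diameter $r^2/t$ tangent to $\RR^m$. If $f$ is a Euclidean isometry, then $gf$ has data $(f^{-1}P,Q,r)$.

\subsection{Small horoballs}
Set $w:=e^{4I}$. For each parabolic fixed point $p$, let $u_p$ be a shortest non-trivial translation in $\Lambda_p$. We say that coordinates are \emph{adapted} to $p$ if $p=\infty$ and $u_p$ has Euclidean length $w$. In such coordinates, we define
\[
H_p:=\{h\geq1\}.
\]
This horoball does not depend on any choices, so $gH_p=H_{gp}$ for all $g\in\Gamma$. Note that
\begin{equation}\label{eq:up}
d(z,u_pz)\leq w\qquad\text{for all }z\in H_p.
\end{equation}

\begin{lem}\label{lem:enter}
If a non-trivial element $g\in\Gamma_p$ moves $z$ by at most $7$, then $z\in H_p$.
\end{lem}

\begin{proof}
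Some power $g^k$ with $1\leq k\leq I$ is a non-trivial translation, and it moves $z=(x,h)$ by at most $7I$. In adapted coordinates, \eqref{eq:dist} gives $w/h\leq2\sinh(7I/2)\leq w$.
\end{proof}

The next lemma replaces the injectivity radius bound available in closed manifolds. Its proof combines a form of Shimizu's lemma with the familiar device of multiplying by a parabolic element to get a loxodromic one, as in \cite{AR,Gendulphe,LL}. Set $C_0:=\lceil3/\mu\rceil w$.

\begin{lem}\label{lem:far}
Let $p$ be a parabolic fixed point.
\begin{enumerate}
\item If $z\in H_p$ and $g\in\Gamma\setminus\Gamma_p$, then $d(z,gz)\geq L-C_0$.
\item If $q\neq p$ is another parabolic fixed point, then $d(H_p,H_q)\geq L/2-C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Use coordinates adapted to $p$ and let $(P,Q,r)$ be the data of $g$. The element $u_p$ moves each point of $E=\{h>w/\mu\}$ by less than $\mu$, and $gu_pg^{-1}$ does the same on $gE$. These two elements have different fixed points, so $E\cap gE=\emptyset$ by the Margulis lemma. This means that $r\leq w/\mu$.

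Let $k=\lceil3/\mu\rceil$. The points $u_p^{k}P$ and $u_p^{-k}P$ are $2kw$ apart, so one of them is at distance at least $kw\geq3r$ from $Q$. Thus one of the two elements $gu_p^{\pm k}$, call it $g_1$, has data $(P_1,Q,r)$ with $|P_1-Q|\geq3r$. By \eqref{eq:data}, $g_1$ maps the closed ball of radius $r$ around $Q$ in $\RR^m$ into itself, and $|Dg_1|\leq1/4$ there. So $g_1$ has a fixed point with conformal factor less than $1$, and is loxodromic. Using \eqref{eq:up}, we get
\[
L\leq d(z,g_1z)\leq d(z,gz)+kw,
\]
which proves (1).

For (2), take $z\in H_p$ and $z'\in H_q$. Since $u_q\notin\Gamma_p$, part (1) and \eqref{eq:up} give
\[
L-C_0\leq d(z,u_qz)\leq2d(z,z')+w\leq 2d(z,z')+C_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sys}]
We must show that $\vol(M)\gtrsim e^{mL/2}$. As $\vol(M)\gtrsim1$, we may assume that $R:=(L-C_0)/2\geq2$. If $M$ is closed, then it contains an embedded ball of radius $L/2$ and we are done. Otherwise, use coordinates adapted to a parabolic fixed point $p$, and let
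\[
W=\left\{(x,h):|x|<\tfrac12,\ e^{1-R}<h<1\right\}.
\]
This set lies in the open ball of radius $R$ around $z=(0,1)\in H_p$. If $g\in\Gamma$ and $gW\cap W\neq\emptyset$, then $d(z,gz)<2R$, so $g\in\Gamma_p$ by Lemma \ref{lem:far}(1). The translates of $W$ under $\Lambda_p$ are pairwise disjoint because $w\geq1$. Hence the projection $W\to M$ is at most $I$-to-one, and
\[
\vol(M)\geq\frac{\vol(W)}{I}\gtrsim e^{m(R-1)}-1\gtrsim e^{mL/2}.\qedhere
\]
\end{proof}

\subsection{Systoles that enter the cusps}
Call a systole \emph{cuspidal} if one of its lifts to $\HH^n$ meets one of the horoballs $H_p$. What matters in the following estimate is that $3/8<1/2$.

\begin{prop}\label{prop:cuspidal}
If $L\geq4C_0$, then the number of cuspidal systoles is $\lesssim\vol(M)\,e^{3mL/8}$.
\end{prop}

\begin{proof}
Let $r:=L/4-C_0/2\geq1$. By Lemma \ref{lem:far}(2), the open $r$-neighborhoods of the $H_p$ are pairwise disjoint horoballs. Letting $p$ range over representatives of the $\Gamma$-orbits of parabolic fixed points, their quotients by the groups $\Gamma_p$ embed disjointly in $M$. Therefore
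\begin{equation}\label{eq:cuspvol}
\sum_p\vol(\Gamma_p\backslash H_p)\leq e^{-mr}\vol(M)\lesssim e^{-mL/4}\vol(M).
\end{equation}

For each representative $p$, choose a maximal $1$-separated subset of the flat torus $\Lambda_p\backslash\partial H_p$, and let $Z_p\subset\partial H_p$ consist of one lift of each of its points. Balls of radius $1/2$ embed in this torus, whose volume is at most $mI\vol(\Gamma_p\backslash H_p)$. So $\#Z_p\lesssim\vol(\Gamma_p\backslash H_p)$.

The axis of a loxodromic element does not end at $p$, so if it meets $H_p$ then it meets $\partial H_p$. Hence each cuspidal systole has a lift passing within distance $1$ of a point $z$ in one of the sets $Z_p$. It is then represented by an element of
\[
S_z:=\{g\in\Gamma\setminus\Gamma_p: d(z,gz)\leq L+2\}.
\]
In view of \eqref{eq:cuspvol}, it suffices to prove that
\begin{equation}\label{eq:Sz}
\#S_z\lesssim e^{5mL/8}.
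\end{equation}

Let $\mathcal H=\{gH_p:g\in S_z\}$, and define the \emph{depth} of a horoball in $\mathcal H$ to be its distance from $z$. All depths lie in $[2r,L+2]$. We make three estimates.

\smallskip
\emph{(a) We have $\#\mathcal H\lesssim e^{mL/2}$.} Choose one $g\in S_z$ for each horoball in $\mathcal H$. The resulting points $gz$ lie within $L+2$ of $z$, and they are at mutual distance at least $L-C_0$ by Lemma \ref{lem:far}(1). Now apply Lemma \ref{lem:ball}.

\smallskip
\emph{(b) The number of horoballs in $\mathcal H$ of depth at most $t$ is $\lesssim e^{m(t-L/4)}$.} There are none if $t<2r$. Otherwise, take the point closest to $z$ in each one. These points are at mutual distance at least $2r$ by Lemma \ref{lem:far}(2), and Lemma \ref{lem:ball} applies again.

\smallskip
\emph{(c) A horoball of depth $t$ arises from $\lesssim e^{m(L-t)/2}$ elements of $S_z$.} If $g$ is one such element, then the others have the form $gf$ with $f\in\Gamma_p$ and $d(g^{-1}z,fz)\leq L+2$. In adapted coordinates, $g^{-1}z$ has height $e^{-t}$ and $fz$ has height $1$. By \eqref{eq:dist}, the points $fz$ lie in a Euclidean ball of radius $2e^{(L+2-t)/2}\geq2$ in $\partial H_p$. The estimate follows because $\Gamma_p$ acts freely and the orbit $\Gamma_pz$ is a union of at most $I$ sets that are $1$-separated.

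\smallskip
By (a) and (c), the horoballs of depth greater than $3L/4$ account for $\lesssim e^{mL/2}e^{mL/8}$ elements of $S_z$. By (b) and (c), for each integer $j\geq0$, those with depth in $(3L/4-j-1,\,3L/4-j]$ account for
\[
\lesssim e^{m(L/2-j)}\,e^{m(L/8+j/2)}=e^{5mL/8}e^{-mj/2}
\]
elements. Summing over $j$ gives \eqref{eq:Sz}.
\end{proof}

\section{A Euclidean packing problem}\label{sec:packing}

Call a subset of $\RR^m\times\RR^m$ \emph{spread} if any two distinct points $(a,b)$ and $(a',b')$ in it satisfy
\[
|a-a'|\,|b-b'|\geq1.
\]
Let $N_m(s)$ be the largest cardinality of a spread subset of $[0,s]^m\times[0,s]^m$, and let
\[
\rho_m:=\limsup_{s\to\infty}\frac{N_m(s)}{s^{2m}}.
\]

\begin{lem}\label{lem:spheres}
We have $\rho_m\leq2^m\delta_{2m}$ for all $m\geq1$.
\end{lem}

\begin{proof}
Distinct points of a spread set satisfy $|a-a'|^2+|b-b'|^2\geq2$. Translating a spread subset of $[0,s]^{2m}$ by $(s+2)\ZZ^{2m}$ thus gives the centers of a packing by balls of radius $1/\sqrt2$. After rescaling, this shows that $N_m(s)\leq2^m\delta_{2m}(s+2)^{2m}$.
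\end{proof}

For $m=1$ one can do better. It is known that no spread set in the plane is denser than the best spread lattice, which has covolume $\sqrt5$. This is attributed to von Wolff in \cite{Dauenhauer}; see also \cite{Smith}. We include a short proof of the statement we need.

\begin{lem}\label{lem:sqrt5}
We have $N_1(s)\leq s^2/\sqrt5+3s/2+1$. In particular, $\rho_1\leq1/\sqrt5$.
\end{lem}

\begin{proof}
Take a spread set of $N$ points in $[0,s]^2$. No two of them share a coordinate. Join them from left to right by a polygonal path, and call an interior vertex a \emph{peak} if it is higher than both of its neighbors.

A peak and its neighbors span a triangle of area at least $\sqrt5/2$. Indeed, write the two edges at the peak as $(x_1,y_1)$ and $(x_2,-y_2)$ with all $x_i,y_i>0$. By symmetry we may assume that $y_1>y_2$. The numbers $A=x_1y_1$, $B=x_2y_2$ and $C=(x_1+x_2)(y_1-y_2)$ are all at least $1$. Twice the area of the triangle is $x_1y_2+x_2y_1$, and
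\[
(x_1y_2+x_2y_1)^2=(C-A+B)^2+4AB=(A-C)^2+B^2+2B(A+C)\geq5.
\]

Deleting a peak and joining its neighbors therefore decreases the area under the path by at least $\sqrt5/2$. Repeat this until no peak is left. The final path consists of a descending part followed by an ascending part (either may be empty), so the sum of $|\Delta a|+|\Delta b|$ over its edges is at most $3s$. Each edge contributes at least $2$, so at most $3s/2+1$ vertices remain. It follows that the part of the square below the original path has area at least $\frac{\sqrt5}{2}(N-3s/2-1)$. By symmetry, so does the part above it. Hence $\sqrt5\,(N-3s/2-1)\leq s^2$.
\end{proof}

The two lemmas show that
\begin{equation}\label{eq:kappa}
2^{-m}\vol(\Sphere^m)\,\rho_m\leq\kappa_n\qquad\text{for all }n\geq2.
\end{equation}

\section{Kissing numbers}\label{sec:kissing}

We now prove Theorem \ref{thm:main} and its corollaries. Each lift of a systole is an oriented geodesic $(\xi,\eta)$ in $\HH^n$. It is the axis of a unique element $\alpha\in\Gamma$ of translation length $L$ with repelling fixed point $\xi$ and attracting fixed point $\eta$. When these points are finite,
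\begin{equation}\label{eq:mult}
|D\alpha(\xi)|=e^L\qquad\text{and}\qquad|D\alpha(\eta)|=e^{-L}.
\end{equation}

Consider two lifts $(\xi,\eta)$ and $(\xi',\eta')$, of the same systole or of different ones, which are distinct as unoriented geodesics. Their four endpoints are then distinct. Let $\alpha$ and $\beta$ be the corresponding elements. The next two lemmas treat the two possibilities for the non-trivial element $g=\alpha^{-1}\beta$.

\begin{lem}\label{lem:parabolic}
If $L\geq3$ and $g$ is parabolic with fixed point $p$, then $(\xi,\eta)$ meets $H_p$.
\end{lem}

\begin{proof}
Put $p$ at $\infty$. Neither $\alpha$ nor $\beta$ fixes it. If $\alpha$ has data $(P,Q,r)$, then $\beta=\alpha g$ has data $(g^{-1}P,Q,r)$. By \eqref{eq:data} and \eqref{eq:mult},
\[
|\xi-P|=re^{-L/2}\qquad\text{and}\qquad|\eta-P|=|\xi-Q|=re^{L/2}.
\]
With $x=(\xi+\eta)/2$, we deduce that
\[
|P-Q|\leq2r\cosh\tfrac L2,\qquad|x-P|\leq r\cosh\tfrac L2,\qquad|\xi-\eta|\geq2r\sinh\tfrac L2.
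\]
Since $\beta$ also has translation length $L$, the first inequality holds with $g^{-1}P$ in place of $P$. As $g$ is a Euclidean isometry,
\[
|g^{-1}x-x|\leq|g^{-1}x-g^{-1}P|+|g^{-1}P-Q|+|Q-P|+|P-x|\leq6r\cosh\tfrac L2.
\]
The highest point of $(\xi,\eta)$ is $z=(x,|\xi-\eta|/2)$, so $d(z,g^{-1}z)\leq6\coth(L/2)<7$. Lemma \ref{lem:enter} gives $z\in H_p$.
\end{proof}

\begin{lem}\label{lem:cross}
Let $\tau=e^{-L/2}$. If $g$ is loxodromic, then
\[
\frac{|\xi-\xi'|\,|\eta-\eta'|}{|\xi-\eta'|\,|\xi'-\eta|}\geq\tau(1-\tau)^4.
\]
\end{lem}

\begin{proof}
The cross-ratio is M\"obius invariant, so we may take $\xi=0$ and $\eta=\infty$, in which case it equals $|\xi'|/|\eta'|$. Now $\alpha$ is a linear similarity of ratio $\tau^{-2}$.

Let $x$ be the attracting fixed point of $g$, and let $y=\alpha x=\beta x$. We have $x\neq\infty$ because $\beta$ does not fix $\infty$, and $|x|=\tau^2|y|$. The translation length of $g$ is at least $L$, so $|Dg(x)|\leq\tau^2$ and hence $|D\beta(x)|\leq1$. Apply the identity
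\[
|\beta x-\beta x'|^2=|D\beta(x)|\,|D\beta(x')|\,|x-x'|^2,
\]
valid for all M\"obius maps, with $x'=\xi'$ and with $x'=\eta'$. Using \eqref{eq:mult} for $\beta$, we get
\begin{align*}
|y|-|\xi'|&\leq|y-\xi'|\leq\tau^{-1}|x-\xi'|\leq\tau|y|+\tau^{-1}|\xi'|,\\
|\eta'|-|y|&\leq|y-\eta'|\leq\tau|x-\eta'|\leq\tau^3|y|+\tau|\eta'|.
\end{align*}
Thus $\tau(1-\tau)|y|\leq(1+\tau)|\xi'|$ and $(1-\tau)|\eta'|\leq(1+\tau^3)|y|$, so that
\[
\frac{|\xi'|}{|\eta'|}\geq\frac{\tau(1-\tau)^2}{(1+\tau)(1+\tau^3)}\geq\tau(1-\tau)^4.\qedhere
\]
\end{proof}

We turn this separation into a count by averaging.

\begin{prop}\label{prop:average}
The number $K$ of non-cuspidal systoles in $M$ satisfies
\[
K\leq\big(\kappa_n+o(1)\big)\vol(M)\,\frac{e^{mL/2}}{L},
\]
where $o(1)$ depends only on $n$ and $L$ and tends to $0$ as $L\to\infty$.
\end{prop}

\begin{proof}
Let $\eps=e^{-L/8}$, and assume that $L\geq3$ and $m\eps^2<1$. To $(a,b)\in[0,\eps]^m\times[0,\eps]^m$ we associate the geodesic from $\xi=a$ to $\eta=b/|b|^2$, with $\eta=\infty$ if $b=0$. Let $\mathcal F$ be this family of oriented geodesics. No member of $\mathcal F$ is the reverse of another, since $|\xi|<1<|\eta|$. Set
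\[
J(a,b):=|b|\,\left|a-\frac{b}{|b|^2}\right|=\sqrt{1-2\,a\cdot b+|a|^2|b|^2}\in[1-m\eps^2,\,1+m\eps^2].
\]

\emph{The local bound.} For $\varphi\in G:=\Isom(\HH^n)$, let $\nu(\varphi)$ be the number of lifts of non-cuspidal systoles that belong to $\varphi\mathcal F$. By Lemma \ref{lem:parabolic}, any two of these lifts satisfy the hypothesis of Lemma \ref{lem:cross}. If their preimages in $\mathcal F$ have coordinates $(a,b)$ and $(a',b')$, then their cross-ratio is
\[
\frac{|a-a'|\,|b-b'|}{J(a,b')\,J(a',b)}.
\]
Therefore $|a-a'|\,|b-b'|\geq\sigma^2$, where $\sigma:=\tau^{1/2}(1-\tau)^2(1-m\eps^2)$. Dividing the coordinates by $\sigma$ produces a spread set, so
\begin{equation}\label{eq:local}
\nu(\varphi)\leq N_m(\eps/\sigma)\qquad\text{for all }\varphi\in G.
\end{equation}

\emph{The average.} Let $\Liou$ be the Liouville measure on $T^1\HH^n$, normalized so that $T^1M$ has mass $\vol(\Sphere^m)\vol(M)$. In terms of the endpoints of a geodesic and the arclength $t$ along it,
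\[
d\Liou=\frac{2^m\,d\xi\,d\eta\,dt}{|\xi-\eta|^{2m}}=\frac{2^m\,da\,db\,dt}{J(a,b)^{2m}}.
\]
Indeed, both sides are $G$-invariant, so it suffices to check the constant at $a=b=0$. To first order, the geodesic with coordinates $(a,b)$ crosses $\{h=1\}$ at $x=a+b$ with a unit tangent vector of horizontal component $2b$, and $(a,b)\mapsto(a+b,2b)$ has determinant $2^m$.

On each geodesic in $\mathcal F$, take the segment of length $1$ centered at the point closest to $(0,1)$. Let $B\subset T^1\HH^n$ be the set of positive unit tangent vectors to these segments. Then
\begin{equation}\label{eq:box}
\Liou(B)\geq2^m\eps^{2m}(1+m\eps^2)^{-2m}.
\end{equation}

The group $G$ is unimodular and acts transitively on $T^1\HH^n$ with compact stabilizers. Normalize its Haar measure so that the orbit maps push it forward to $\Liou$. Then $\Gamma\backslash G$ has mass $\vol(\Sphere^m)\vol(M)$, and for each $v\in T^1\HH^n$, unfolding gives
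\[
\int_{\Gamma\backslash G}\#\{\gamma\in\Gamma:\gamma v\in\varphi B\}\,d\varphi=\int_G\mathbf 1_B(\varphi^{-1}v)\,d\varphi=\Liou(B).
\]
Integrate this with respect to arclength, as $v$ runs over the tangent vectors to one period of one lift of each non-cuspidal systole. The $\Gamma$-translates of these periods tile all the lifts. A lift spends time $1$ in $\varphi B$ if it belongs to $\varphi\mathcal F$, and time $0$ otherwise. Hence
\[
\int_{\Gamma\backslash G}\nu(\varphi)\,d\varphi=K\,L\,\Liou(B).
\]

Combining this with \eqref{eq:local} and \eqref{eq:box}, we find that
\[
KL\leq2^{-m}\vol(\Sphere^m)\cdot\frac{N_m(\eps/\sigma)}{(\eps/\sigma)^{2m}}\cdot\frac{(1+m\eps^2)^{2m}}{\sigma^{2m}}\cdot\vol(M).
\]
As $L\to\infty$, we have $\eps\to0$, $\sigma\sim e^{-L/4}$ and $\eps/\sigma\to\infty$. The result now follows from the definition of $\rho_m$ and \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
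Since $e^{3mL/8}=o(e^{mL/2}/L)$, Propositions \ref{prop:cuspidal} and \ref{prop:average} give
\[
\kiss(M)\leq\big(\kappa_n+o(1)\big)\vol(M)\,\frac{e^{mL/2}}{L}\qquad\text{as }L\to\infty,
\]
uniformly in $M$. This is the second assertion, and it proves \eqref{eq:main} for $L\geq s_{n,1}$. For $L\leq s_{n,1}$, Proposition \ref{prop:short} gives $\kiss(M)\lesssim\vol(M)$. This suffices because $e^{mL/2}/L\geq1$ for all $L>0$.
\end{proof}

Both corollaries use the fact that $x\mapsto e^{mx/2}/x$ is increasing on $[2,\infty)$.

\begin{proof}[Proof of Corollary \ref{cor:volume}]
Write $V=\vol(M)$. If $L\leq2$, then Proposition \ref{prop:short} gives $\kiss(M)\lesssim V\leq V^2/\log(1+V)$. Otherwise $2\leq L\leq\frac2m\log(1+V)+c_n$ by Theorem \ref{thm:sys}, so Theorem \ref{thm:main} gives
\[
\kiss(M)\lesssim\frac{V(1+V)}{\log(1+V)}.
\]
We conclude using $V\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
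We have $\vol(M)=4\pi(g-1)$ and $4\pi\kappa_2=4\pi^2/\sqrt5<17.656$. By Theorem \ref{thm:main}, the first inequality holds whenever $L\geq s_0$, for some absolute constant $s_0\geq2$. If $L\geq s_0$ and $g$ is large, we insert the systole bound from \eqref{eq:LP} and get
\[
\kiss(M)\leq\frac{17.656\,e^{1.2045}}{2}\cdot\frac{g^2}{\log g+1.2045}<\frac{29.45\,g^2}{\log g+1.2045}.
\]
If $L\leq s_0$, then $\kiss(M)=O(g)$ by Proposition \ref{prop:short}, which is smaller still for large $g$.
\end{proof}

\section{Variable curvature}\label{sec:riem}

Without constant curvature, we pack pairs of antipodal points on systoles into $M\times M$.

\begin{proof}[Proof of Theorem \ref{thm:riem}]
Write $L=\sys(M)$ and $m=n-1$ as before, and let $\widetilde M$ be the universal cover. By Bishop's comparison theorem, balls of radius $R$ in $M$ or $\widetilde M$ have volume $\lesssim e^{mR}$.

Suppose first that $L\leq5$. A maximal $2$-separated subset of $M$ has at most $\vol(M)/v$ points, and each class counted by $\kiss(M)$ contains a loop of length at most $9$ based at one of these points $x$. If there are $k$ based homotopy classes of such loops at $x$, then each point of $B(x,1)$ has at least $k$ preimages within distance $10$ of a fixed lift of $x$. Hence $kv\lesssim1$, and $\kiss(M)\lesssim\vol(M)/v^2$. This proves the theorem in this case, since $\vol(M)\geq v$.

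Now let $L\geq5$. We claim that for all $x,y\in M$, the paths from $x$ to $y$ of length at most $L/2+2$ fall into at most $N$ homotopy classes, where $N$ depends only on $n$. These classes correspond to lifts of $y$ within $L/2+2$ of a fixed lift $\tilde x$ of $x$. Join $\tilde x$ to each such lift by a minimizing geodesic, and consider two of these geodesics, with lengths $r_1,r_2$ and making an angle $\theta$. Their endpoints are at least $L$ apart, so $r_1+r_2\geq L$ and hence $|r_1-r_2|\leq4$. Toponogov's hinge comparison theorem \cite[Chapter 2]{CheegerEbin} says that the endpoints are no farther apart than those of the same hinge in $\HH^2$. Thus
\[
\cosh L\leq\cosh(r_1-r_2)+(1-\cos\theta)\sinh r_1\sinh r_2\leq\cosh4+(1-\cos\theta)\frac{e^{L+4}}{4}.
\]
As $\cosh L-\cosh4\geq e^L/4$, we get $1-\cos\theta\geq e^{-4}$. The initial directions are therefore uniformly separated in $\Sphere^{m}$, which proves the claim.

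In each class counted by $\kiss(M)$, choose a unit-speed loop $c:\RR/L\ZZ\to M$. It preserves distances, since a shortcut would split it into two shorter loops, one of them non-contractible. So the union
\[
T_c=\bigcup_{j=0}^{\lfloor L/2\rfloor-1}B\big(c(2j),1\big)\times B\big(c(2j+L/2),1\big)\subset M\times M
\]
of products of open balls is disjoint, and has volume at least $\lfloor L/2\rfloor v^2$. If $(x,y)\in T_c$, then $c$ is freely homotopic to a path from $x$ to $y$ followed by the reverse of another one, both of length at most $L/2+2$. By the claim, $(x,y)$ lies in at most $N^2$ of the sets $T_c$. Consequently,
\[
\kiss(M)\,\lfloor L/2\rfloor\,v^2\leq N^2\int_M\vol\big(B(x,L/2+2)\big)\,dx\lesssim\vol(M)\min\left\{e^{mL/2},\vol(M)\right\}.\qedhere
\]
\end{proof}

\end{document}
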